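\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\comm}[2]{[#1,#2]}
\numberwithin{equation}{section}

\title[An elementary proof of the uniform commutator bound]
{An elementary proof of the uniform commutator bound in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

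\begin{abstract}
We give a short proof of Wang's theorem that an element $A$ of a
finite von Neumann algebra with zero center-valued trace can be
written as $BC-CB$ with $\norm B\norm C\le K\norm A$, where $K$ is
absolute. The proof includes the matrix case, uses only textbook
results, and gives $K=2^{367}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complex matrix of trace zero is a commutator $\comm BC=BC-CB$,
by a theorem of Shoda \cite{Shoda}. The question of Johnson, Ozawa
and Schechtman \cite{JOS}, whether the factors can be bounded
independently of the dimension, was answered affirmatively by
Shen, Wang and Zhi \cite{SWZ} and by Tran \cite{Tran}. Both proofs
rely on the Marcus--Spielman--Srivastava theorem \cite{MSS}.
The first also uses the Steinitz lemma and a simultaneous
hollowization theorem, and the second uses quantum expanders.

In a finite von Neumann algebra $\M$, the obstruction to being a
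commutator is the center-valued trace $T_\M$. Fack and de la Harpe
\cite{FdH} wrote each element of its kernel as a sum of ten
commutators. In type $\mathrm{II}_1$ factors the number was
reduced to two by Marcoux \cite{Marcoux}, and to one, without
norm control, by Wen, Fang and Yao \cite{WFY}. Wang \cite{Wang}
then proved the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property.
If $\M$ is any finite von Neumann algebra and $A\in\M$ satisfies
$T_\M(A)=0$, then $A=\comm BC$ for some $B,C\in\M$ with
\[
\norm B\norm C\le K\norm A.
\]
\end{theorem}

The proof in \cite{Wang} takes as inputs the matrix theorem of
\cite{SWZ}, the compression theorem of \cite{WFY} and Marcoux's
estimate. It passes from factors to general algebras by direct
integrals and a separable reduction.

We give a proof that needs none of these, and that treats matrices,
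type $\mathrm{II}_1$ factors and algebras with center together.
Apart from the basic theory of finite von Neumann algebras, we use
only that a complex matrix is unitarily equivalent to one with
constant diagonal. The main tool is the next statement, which is
proved by repeated halving. We call $\M$ \emph{$n$-divisible} if
its unit is a sum of $n$ equivalent projections.

\begin{theorem}\label{thm:paving}
Let $n$ be a power of two and let $\M$ be a $2n$-divisible finite
von Neumann algebra. Let $A\in\M$ satisfy $T_\M(A)=0$, and let
$W\in\M$ be self-adjoint with $\alpha\le W\le\alpha+w$, where
$\alpha$ is central and self-adjoint and $w\ge0$ is a number.
Then there are projections $p_1,\dots,p_n$ with sum $1$ such that
\[
T_\M(p_\ell Ap_\ell)=0,\qquad
\norm{p_\ell(W-T_\M(W))p_\ell}\le\frac wn
\qquad(1\le\ell\le n).
\]
\end{theorem}

No relation between $A$ and $W$ is assumed. The choice
$W=|\Rea A|+|\Ima A|$ takes the place of the
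Marcus--Spielman--Srivastava theorem, and the choice $W=A$, for
self-adjoint $A$, takes the place of Marcoux's estimate.
The resulting constant is $K=2^{367}$, against
$2^{2^{2^{46}}}$ in \cite{Wang}.

The overall plan is that of \cite{SWZ,Tran,Wang}. An element with
large trace norm has an invertible off-diagonal corner and is
handled directly. An element with small trace norm is cut into $n$
trace-zero blocks of norm $O(1/n)$, and reassembling these costs
only a factor $O(\sqrt n)$, by the planar grid construction of
\cite{JOS}. Dominating a Hermitian part by its absolute value also
occurs in \cite{SWZ}. The rotations in Lemma~\ref{lem:corner} and
Theorem~\ref{thm:paving} are adapted from Bourin's halving theorem
\cite[Theorem~1.7]{Bourin}. An analogue of the case $W=A$ of
Theorem~\ref{thm:paving}, for the Jiang--Su algebra, appears in
\cite[Lemma~1.1]{Burgstaller}. The two similarities in
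Section~\ref{sec:high} are those of Cui and Ma \cite[Section~2]{CM},
and of Borobia \cite{Borobia} for scalar matrices.
The iteration in Section~\ref{sec:assembly} is a form of the tree
construction of \cite[Section~5]{Wang}. Our contribution is
Theorem~\ref{thm:paving}, its double use, and the arrangement of
the whole argument over the center.

Section~\ref{sec:prelim} fixes notation and records three elementary
lemmas. Section~\ref{sec:high} treats large trace norm, and
Section~\ref{sec:paving} proves Theorem~\ref{thm:paving}.
Section~\ref{sec:assembly} deduces Theorem~\ref{thm:main}, first for
self-adjoint elements and then in general.
Section~\ref{sec:constant} evaluates the constant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and traces}
All von Neumann algebras below are finite, and the zero algebra is
allowed. We abbreviate $T_\M$ to $T$, call $A$ \emph{trace-zero} if
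$T(A)=0$, and identify the center $Z$ of $\M$ with an algebra
$L^\infty(\Omega)$. A \emph{partition of unity} is a finite family
of projections, some possibly zero, with sum $1$. For self-adjoint
$W\in\M$ and $s\in Z$, the spectral projection of $W-s$ for
$(-\infty,0]$ is written $1_{\{W\le s\}}$, and similarly for other
inequalities. We fix the numbers
\begin{equation}\label{eq:constants}
d=2^{10},\qquad k=4d=2^{12},\qquad \rho=8/d=2^{-7}.
\end{equation}

We use the following standard facts \cite[Chapters~6 and~8]{KR}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:trace} The map $T:\M\to Z$ is unital, positive, normal,
faithful and $Z$-linear, and $T(xy)=T(yx)$. Projections satisfy
$p\precsim q$ if and only if $T(p)\le T(q)$.
\item\label{F:polar} Every $x\in\M$ equals $u|x|$ for some unitary
$u\in\M$.
\item\label{F:corner} For a projection $p$ and $x\in p\M p$, we have
$T_{p\M p}(x)=0$ if and only if $T(x)=0$. If $T(p)=1/n$, then
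$T_{p\M p}(x)=nT(x)p$.
\item\label{F:type} $\M$ is the direct sum of a type $\mathrm{II}_1$
algebra and of algebras $M_n(Z_n)$, $n\ge1$, with $Z_n$ abelian.
A type $\mathrm{II}_1$ algebra is $n$-divisible for every $n$.
\end{enumerate}

If $v_1,\dots,v_n$ are partial isometries with $v_i^*v_i=e$ and
$\sum_iv_iv_i^*=1$, then $X\mapsto(v_i^*Xv_j)$ identifies $\M$ with
$M_n(\N)$, where $\N=e\M e$. The centers of $\M$ and $\N$ are then
identified, and $T(X)=\frac1n\sum_iT_\N(X_{ii})$.

Comparison has two consequences when $\M$ is $n$-divisible.
First, a projection of trace $j/n$ is a sum of $j$ equivalent
projections of trace $1/n$. Second, for projections $p\le q$,
\begin{equation}\label{eq:between}
T(p)\le\tfrac1n\le T(q)
\quad\Longrightarrow\quad
p\le e\le q\ \text{ for some projection $e$ with }T(e)=\tfrac1n.
\end{equation}
Indeed, take $f$ with $T(f)=1/n$ and $p'\le f$ with $p'\sim p$.
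Then $f-p'\precsim q-p$, and we add to $p$ a copy of $f-p'$ lying
under $q-p$.

\subsection{Constant diagonals}
Every $x\in M_n(\C)$ is unitarily equivalent to a matrix with
constant diagonal \cite{Fillmore}; this follows by induction from
the convexity of the numerical range. We need it over the center.

\begin{lemma}\label{lem:fillmore}
Let $\M=M_n(\N)$ and $X\in\M$. There is a partition of unity
$f_1,\dots,f_n$ with $T(f_i)=1/n$ and $T(f_iX)=T(X)/n$ for all $i$.
\end{lemma}

\begin{proof}
The pairs $(x,u)\in M_n(\C)\times\mathrm U(n)$ for which $u^*xu$ has
constant diagonal form a closed set with nonempty compact sections.
Hence $u$ can be chosen as a Borel function of $x$, for instance as
the lexicographically least solution in real coordinates.
Apply this function pointwise to $x=(T_\N(X_{ij}))\in M_n(Z)$.
We get a unitary $u\in M_n(Z)$ such that $(u^*xu)_{ii}=T(X)$ for
all $i$. By $Z$-linearity, $T_\N((u^*Xu)_{ii})=(u^*xu)_{ii}$.
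Take $f_i=ue_{ii}u^*$, where $e_{ii}$ are the diagonal matrix units.
\end{proof}

The next lemma is the only place where the type of $\M$ matters.

\begin{lemma}\label{lem:remainder}
For every trace-zero $A\in\M$ there is a partition of unity
$q,r_1,\dots,r_{k-1}$ such that $q\M q$ is $k$-divisible and
$r_iAr_i=0$ for all $i$.
\end{lemma}

\begin{proof}
It suffices to treat each summand in \ref{F:type} and add the
resulting projections. In type $\mathrm{II}_1$ take $q=1$.
In $M_n(Z_n)$, apply Lemma~\ref{lem:fillmore} to $A$. Each corner
$f_i\M f_i$ is abelian and $T(f_iAf_i)=0$, so $f_iAf_i=0$ by
\ref{F:corner}. Let $j<k$ be the remainder of $n$ modulo $k$.
Take $r_i=f_i$ for $i\le j$, the other $r_i$ zero, and
$q=\sum_{i>j}f_i$.
\end{proof}

\subsection{Sylvester equations}
We say that $A$ has \emph{cost at most $c$} in $\M$ if $A=\comm BC$
with $B,C\in\M$, $\norm B\le1$ and $\norm C\le c$. The following
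gluing lemma is standard; compare \cite{JOS} and
\cite[Lemma~2.2]{Marcoux}.

\begin{lemma}\label{lem:glue}
Let $p_1,\dots,p_n$ be a partition of unity and let $A\in\M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $D=\sum_\ell\zeta_\ell p_\ell$, with $\zeta_\ell\in\C$
and $\norm D\le3\sqrt n-1$, such that for every contraction $X\in\M$
commuting with all $p_\ell$ there is $Y\in\M$ with
\[
\comm{D+X}Y=A-\sum_\ell p_\ell Ap_\ell,\qquad \norm Y\le n\norm A.
\]
\item If each $p_\ell Ap_\ell$ has cost at most $c$ in
$p_\ell\M p_\ell$, then $A$ has cost at most $3\sqrt n\,(c+n\norm A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose distinct $\zeta_\ell$ from the square grid with mesh $3$
and $\lceil\sqrt n\rceil^2$ points, centered at $0$. Then
$|\zeta_\ell|\le3(\lceil\sqrt n\rceil-1)/\sqrt2\le3\sqrt n-1$.
For $\ell\ne m$, the map $y\mapsto\comm{D+X}y$ acts on $p_\ell\M p_m$
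as the scalar $\zeta_\ell-\zeta_m$, of modulus at least $3$, plus a
map of norm at most $2$. By the Neumann series it has an inverse of
norm at most $1$. Let $Y_{\ell m}$ be the preimage of $p_\ell Ap_m$
and put $Y=\sum_{\ell\ne m}Y_{\ell m}$. This is an $n\times n$ block
matrix with entries of norm at most $\norm A$, so
$\norm Y\le n\norm A$.

(ii) Write $p_\ell Ap_\ell=\comm{U_\ell}{V_\ell}$ in $p_\ell\M p_\ell$
with $\norm{U_\ell}\le1$ and $\norm{V_\ell}\le c$. Apply (i) with
$X=\sum_\ell U_\ell$. Then $A=\comm{D+X}{Y+\sum_\ell V_\ell}$ and
$\norm{D+X}\le3\sqrt n$. Now rescale the factors.
\end{proof}

\section{The high-\texorpdfstring{$L^1$}{L1} case}\label{sec:high}

When the real part of $A$ has large trace norm, a controlled
similarity makes each diagonal block a multiple of a self-adjoint
element.

\begin{theorem}\label{thm:high}
There is an absolute constant $\chi$ with the following property.
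Let $\M$ be $k$-divisible and let $A\in\M$ be a trace-zero contraction
with $T(|\Rea A|)\ge1/d$. Then there are an identification
$\M=M_k(\N)$ and an invertible $S\in\M$, with
$\norm S\norm{S^{-1}}\le\chi$, such that $S^{-1}AS$ has diagonal
\[
(X,\ \ii Y,\ 0,\dots,0),
\]
where $X,Y\in\N$ are self-adjoint and trace-zero.
\end{theorem}

\subsection{An invertible corner}

\begin{lemma}\label{lem:corner}
Under the hypotheses of Theorem~\ref{thm:high}, there is an
identification $\M=M_k(\N)$ in which $A_{12}$ is invertible and
$\norm{A_{12}^{-1}}\le k$.
\end{lemma}

\begin{proof}
Put $H=\Rea A$. Since $T(H)=0$ and $1/d=4/k$, its positive and
negative parts satisfy $T(H_\pm)\ge2/k$. Also
$H_\pm\le1/k+1_{\{\pm H\ge1/k\}}$, so both of these spectral
projections have trace at least $1/k$. By \eqref{eq:between}, choose
projections
\[
e\le1_{\{H\ge1/k\}},\qquad f\le1_{\{H\le-1/k\}},\qquad T(e)=T(f)=1/k.
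\]
Take a partial isometry $v$ with $v^*v=e$ and $vv^*=f$. Multiplying
$v$ on the right by a unitary of $e\M e$, we may assume
$v^*Ae\ge0$, by \ref{F:polar}. From $eHf=0$ we get
$eAv=-eA^*v=-v^*Ae$.

The partial isometries $v_1=(e+v)/\sqrt2$ and $v_2=(e-v)/\sqrt2$
have initial projection $e$, and $v_1v_1^*+v_2v_2^*=e+f$.
Since $T(1-e-f)=(k-2)/k$, they extend to a family $v_1,\dots,v_k$
identifying $\M$ with $M_k(e\M e)$. In this identification,
\[
A_{12}=v_1^*Av_2=\tfrac12(eAe-v^*Av)+v^*Ae.
\]
Therefore $\Rea A_{12}\ge\frac12(eHe-v^*Hv)\ge e/k$, which gives the
assertion.
\end{proof}

\subsection{Two similarities}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Use Lemma~\ref{lem:corner} and put $b=A_{12}$. Let $S_1$ be the
identity matrix with its second row replaced by
\[
b^{-1}\,(0,\ 1,\ 1-A_{13},\ \dots,\ 1-A_{1k}).
\]
Its inverse is the identity matrix with second row replaced by
$(0,\,b,\,A_{13}-1,\dots,A_{1k}-1)$. The first row of
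$A'=S_1^{-1}AS_1$ is that of $AS_1$, namely $(A_{11},1,\dots,1)$.

Let $E=\sum_jA'_{jj}$, so that $T_\N(E)=kT(A')=0$. Let $Q$ be the
matrix whose only nonzero entries are
\[
Q_{21}=A'_{22}-\ii\Ima E,\qquad Q_{j1}=A'_{jj}\quad(3\le j\le k).
\]
Then $Q^2=0$. The matrix $(1-Q)A'(1+Q)$ has diagonal entries
\[
A'_{11}+\sum_{j\ge2}Q_{j1}=\Rea E
\qquad\text{and}\qquad
A'_{jj}-Q_{j1}\quad(2\le j\le k),
\]
so its diagonal is $(\Rea E,\ii\Ima E,0,\dots,0)$. Take
$S=S_1(1+Q)$. All entries of $S_1^{\pm1}$ and $Q$ are bounded in
terms of $k$ alone, and hence so is $\norm S\norm{S^{-1}}$.
\end{proof}

\section{Trace-zero paving by halving}\label{sec:paving}

To prove Theorem~\ref{thm:paving}, we cut $W$ at a median and mix
the two halves. Lemma~\ref{lem:fillmore} lets us choose the mixing
so that both new blocks of $A$ are trace-zero.

\begin{lemma}\label{lem:median}
Let $\M$ be $2$-divisible and let $W\in\M$ be self-adjoint.
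There are a self-adjoint $m\in Z$ and a projection $e$ commuting
with $W$ such that
\[
T(e)=\tfrac12,\qquad We\le me,\qquad W(1-e)\ge m(1-e).
\]
\end{lemma}

\begin{proof}
Define a bounded measurable function on $\Omega$ by
\[
m(\omega)=\inf\bigl\{\lambda\in\mathbb Q:
T(1_{\{W\le\lambda\}})(\omega)\ge\tfrac12\bigr\}.
\]
Let $s\in Z$ take finitely many values, all rational. By
$Z$-linearity, $T(1_{\{W\le s\}})$ is at least $\frac12$ if $s>m$
everywhere, and at most $\frac12$ if $s<m$ everywhere. Letting such
$s$ decrease or increase to $m$, and using normality, we obtain
\[
T(1_{\{W<m\}})\le\tfrac12\le T(1_{\{W\le m\}}).
\]
By \eqref{eq:between} there is a projection $e$ of trace $\frac12$
between these two projections. Then $(W-m)e=-(W-m)_-$ and
$(W-m)(1-e)=(W-m)_+$. In particular $We$ is self-adjoint, so $e$
commutes with $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
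We use induction on $n$. For $n=1$, both $W$ and $T(W)$ lie between
$\alpha$ and $\alpha+w$, so $\norm{W-T(W)}\le w$.

Let $n\ge2$ and take $m,e$ from Lemma~\ref{lem:median}. Then
\begin{equation}\label{eq:sandwich}
\alpha e+m(1-e)\le W\le me+(\alpha+w)(1-e).
\end{equation}
Write $\M=M_2(\N)$ with $e=e_{11}$, so that $W_{12}=W_{21}=0$.
The algebra $\N$ is $n$-divisible, hence $2$-divisible.
Lemma~\ref{lem:fillmore}, applied in $\N$ to $A_{12}+A_{21}$, gives
a self-adjoint unitary $u=f_1-f_2\in\N$ with
$T_\N(u(A_{12}+A_{21}))=0$. Consider the complementary projections
\[
p_\pm=\frac12\begin{pmatrix}1&\pm u\\ \pm u&1\end{pmatrix}.
\]
For every $X\in\M$,
\[
T(p_\pm X)=\tfrac12T(X)\pm\tfrac14T_\N\bigl(u(X_{12}+X_{21})\bigr).
\]
Thus $T(p_\pm)=\frac12$, $T(p_\pm A)=0$ and $T(p_\pm W)=\frac12T(W)$.
By \ref{F:corner}, the compressions $p_\pm Ap_\pm$ and $p_\pm Wp_\pm$
have center-valued traces $0$ and $T(W)p_\pm$ in the $n$-divisible
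algebra $p_\pm\M p_\pm$. Since $p_\pm ep_\pm=\frac12p_\pm$,
compressing \eqref{eq:sandwich} gives
\[
\frac{\alpha+m}2\,p_\pm\le p_\pm Wp_\pm
\le\Bigl(\frac{\alpha+m}2+\frac w2\Bigr)p_\pm.
\]
Apply the induction hypothesis in each of the two corners, with
$n/2$ and $w/2$ in place of $n$ and $w$. Together, the two
partitions have the required properties.
\end{proof}

\begin{corollary}\label{cor:low}
Let $\M$ be $k$-divisible and let $A\in\M$ be a trace-zero
contraction. Suppose that $A$ is self-adjoint, or that $T(|\Rea A|)$
and $T(|\Ima A|)$ are both at most $1/d$. Then there is a partition
of unity $p_1,\dots,p_d$ with $T(p_\ell Ap_\ell)=0$ and
$\norm{p_\ell Ap_\ell}\le\rho$ for all $\ell$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:paving} with $n=d$ and $w=2$. In the first
case take $W=A$, which gives $\norm{p_\ell Ap_\ell}\le2/d$.
In the second take $W=|\Rea A|+|\Ima A|$. Then $0\le W\le2$ and
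$T(W)\le2/d$, so $\norm{p_\ell Wp_\ell}\le4/d$. Both $\Rea A$ and
$\Ima A$ lie between $-W$ and $W$, and hence
$\norm{p_\ell Ap_\ell}\le8/d$.
\end{proof}

\section{Assembly and the uniform bound}\label{sec:assembly}

We now iterate a decomposition into one block of bounded cost and
$d$ small blocks. Since algebras with center are allowed, the small
blocks can be passed to the next stage as a single element of their
direct sum.

\begin{definition}\label{def:reducible}
Let $c\ge0$. A trace-zero contraction $A\in\M$ is
\emph{$c$-reducible} if there is a partition of unity
$p_0,p_1,\dots,p_d$ such that $p_0Ap_0$ has cost at most $c$ in
$p_0\M p_0$, and
\[
T(p_\ell Ap_\ell)=0,\qquad\norm{p_\ell Ap_\ell}\le\rho
\qquad(1\le\ell\le d).
\]
\end{definition}

\begin{theorem}\label{thm:assembly}
Suppose that every trace-zero contraction in every $k$-divisible
finite von Neumann algebra is $c$-reducible. Then every trace-zero
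contraction in every finite von Neumann algebra has cost at most
$2^{17}(c+k)$. The same holds if hypothesis and conclusion are both
restricted to self-adjoint elements.
\end{theorem}

\begin{proof}
Compressions preserve self-adjointness, so one argument covers both
versions.

We first remove the divisibility assumption. Given a trace-zero
contraction $A\in\M$, take $q,r_1,\dots,r_{k-1}$ from
Lemma~\ref{lem:remainder}. Then $qAq$ is trace-zero, and so it is
$c$-reducible in $q\M q$, say by $p_0',p_1,\dots,p_d$. Put
$p_0=p_0'+\sum_ir_i$. Lemma~\ref{lem:glue}(ii), applied to these $k$
summands of $p_0$, shows that $A$ is $c'$-reducible with
\[
c'=3\sqrt k\,(c+k)=192(c+k).
\]

Now set $\M_0=\M$ and $A_0=A$. Given a trace-zero $A_j\in\M_j$ with
$\norm{A_j}\le\rho^j$, choose a partition $p_{j,0},\dots,p_{j,d}$ of
the unit of $\M_j$ witnessing that $\rho^{-j}A_j$ is $c'$-reducible.
Define
\[
\M_{j+1}=\bigoplus_{\ell=1}^dp_{j,\ell}\M_jp_{j,\ell}\subseteq\M_j,
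\qquad
A_{j+1}=\sum_{\ell=1}^dp_{j,\ell}A_jp_{j,\ell}.
\]
By \ref{F:corner}, $A_{j+1}$ is trace-zero in $\M_{j+1}$, and
$\norm{A_{j+1}}\le\rho^{j+1}$. There are also
$U_j,V_j\in p_{j,0}\M_jp_{j,0}$ with
\[
p_{j,0}A_jp_{j,0}=\comm{U_j}{V_j},\qquad
\norm{U_j}\le1,\qquad\norm{V_j}\le c'\rho^j.
\]

Let $D_j\in\M_j$ be given by Lemma~\ref{lem:glue}(i) for the $j$th
partition, and put $L=100$. Then
$\norm{D_j+U_j}\le3\sqrt{d+1}\le L-1$. Hence the elements
\[
B_j=\sum_{i\ge j}L^{j-i-1}(D_i+U_i)\in\M_j
\]
are contractions, and they satisfy
\begin{equation}\label{eq:recursion}
LB_j=D_j+U_j+B_{j+1}.
\end{equation}
The elements $U_j$ and $B_{j+1}$ have orthogonal supports, so their
sum is a contraction, and it commutes with every $p_{j,\ell}$.
Lemma~\ref{lem:glue}(i) therefore provides $Y_j\in\M_j$, with
$\norm{Y_j}\le(d+1)\rho^j$, such that
\[
\comm{LB_j}{Y_j}=A_j-p_{j,0}A_jp_{j,0}-A_{j+1}.
\]
By \eqref{eq:recursion} we also have
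$\comm{LB_j}{V_j}=\comm{U_j}{V_j}$, and so
\begin{equation}\label{eq:level}
\comm{LB_j}{Y_j+V_j}=A_j-A_{j+1}.
\end{equation}

Both $D_j$ and $U_j$ commute with $\M_{j+1}$. By
\eqref{eq:recursion} and induction, it follows that
$\comm{B_0}x=L^{-j}\comm{B_j}x$ for all $x\in\M_j$.
Since $L\rho=100/128<1$, the series
\[
C=\sum_{j\ge0}L^{j+1}(Y_j+V_j)
\]
converges in norm, and \eqref{eq:level} gives
$\comm{B_0}C=\sum_j(A_j-A_{j+1})=A$. Finally,
\[
\norm C\le\frac{L(c'+d+1)}{1-L\rho}
\le458\cdot193\,(c+k)\le2^{17}(c+k).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sa}
Every self-adjoint trace-zero $X$ in a finite von Neumann algebra
has cost at most $2^{29}\norm X$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:low}, the self-adjoint version of
Theorem~\ref{thm:assembly} applies with $p_0=0$ and $c=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By homogeneity and Theorem~\ref{thm:assembly}, it is enough to find
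an absolute $c$ such that every trace-zero contraction $A$ in a
$k$-divisible algebra $\M$ is $c$-reducible.

Suppose first that $T(|\Rea A|)\ge1/d$, and take $S$ from
Theorem~\ref{thm:high}. We have $\norm{S^{-1}AS}\le\chi$, so each
diagonal block of $S^{-1}AS$ has cost at most $2^{29}\chi$ by
Corollary~\ref{cor:sa}. Apply Lemma~\ref{lem:glue}(ii) and conjugate
both factors by $S$. This shows that $A$ has cost at most
\begin{equation}\label{eq:c}
c=\chi^2\cdot3\sqrt k\,(2^{29}\chi+k\chi).
\end{equation}
Passing to $-\ii A$ gives the same bound when $T(|\Ima A|)\ge1/d$.

In general, choose central projections $z_1,z_2,z_3$ with sum $1$
such that $T(|\Rea A|)\ge1/d$ on $z_1$, $T(|\Ima A|)\ge1/d$ on $z_2$,
and both traces are at most $1/d$ on $z_3$. Each $z_i\M$ is
$k$-divisible and each $z_iA$ is trace-zero. By the previous
paragraph, $z_1A$ and $z_2A$ have cost at most $c$ in their
summands, and hence so does their direct sum. Take $p_0=z_1+z_2$,
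and let $p_1,\dots,p_d$ be the partition of $z_3$ that
Corollary~\ref{cor:low} gives for $z_3A$. Then $A$ is $c$-reducible,
and the theorem holds with $K=2^{17}(c+k)$.
\end{proof}

\section{An explicit bound}\label{sec:constant}

It remains to evaluate $\chi$. In the proof of
Theorem~\ref{thm:high}, the second rows of $S_1^{-1}$ and $S_1$ have
norms at most $1+\sqrt k$ and $k(1+\sqrt k)$, respectively.
With $k=2^{12}$ this gives
\[
\norm{S_1^{-1}}\le2^7,\qquad\norm{S_1}\le2^{19},\qquad
\norm{A'}\le2^{26},\qquad\norm E\le2^{38}.
\]
Hence $\norm{1\pm Q}\le1+\sqrt k\,\norm{A'}+\norm E\le2^{39}$, and we
may take $\chi=2^{26}\cdot2^{78}=2^{104}$. By \eqref{eq:c},
\[
c=192\,(2^{29}+2^{12})\,2^{312}\le2^{349}.
\]
Thus Theorem~\ref{thm:main} holds with $K=2^{367}$.
We have not tried to optimize this value.

\section*{Declaration of generative AI}
This paper, including its proofs, was produced by an AI system.
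It has not been refereed or formally verified.

\end{document}
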